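\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
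\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bh}{\mathbf{h}}

\title{Quantum variance on quaternion algebras in short families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F27, 11F37, 58J51}
\begin{document}

\begin{abstract}
Nelson found the quantum variance of the $p$-adic microlocal lifts on a compact arithmetic quotient, summed over all inducing characters of conductor $q^N$. We give an explicit formula for the variance attached to a single character. It follows that his asymptotic formula holds, with a power saving, in every block of $q^{0.199N}$ characters, and for almost every individual character. In blocks longer than $q^{(1/2+\eps)N}$, and hence in the full family, the error is doubly exponentially small in $N$. The exponent $1/2$ in the last statement is sharp.
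\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Overview}
The quantum variance of a family of eigenfunctions measures how their $L^2$-masses fluctuate around the uniform measure. It was evaluated on the modular surface by Luo, Sarnak and Zhao \cite{LS,Z,SZ}, and on compact arithmetic quotients by Nelson \cite{N1,N2,N3}. The families in these works are long: a spectral parameter of size $T$ varies over a range of length roughly $T$.

One expects the same law to hold in much shorter families. In the non-archimedean setting of \cite{N2} the spectral parameter is a character, and the question has a clean extreme form: does the variance formula hold for each character separately? We prove that it holds for almost every character, and on average over every block of characters of length $T^{0.199}$.

\subsection{Microlocal lifts and variance sums}\label{sec:setting}
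Our hypotheses are those of \cite[Theorem 1]{N2}. Let $F$ be a totally real field of odd narrow class number, and let $k$ be its completion at a finite place $\fq$. We write $\fo$ for the ring of integers of $k$, $\fq=\varpi\fo$ for its maximal ideal, $q=\#\fo/\fq$ and $e=\ord(2)$. Let $B$ be a totally definite quaternion algebra over $F$ that splits at $\fq$, and let $R\subset B$ be a maximal order. These data define a cocompact lattice $\Gamma<G:=\PGL_2(k)$ and Hecke operators on $\mathbf X:=\Gamma\backslash G$. An \emph{eigenfunction} is a smooth Hecke eigenfunction on $\mathbf X$ that generates an irreducible representation of $G$.

Let $N$ be large, and let $\cX_N$ be the set of characters of $\fo^\times$ of conductor exponent $N$. With $N_1=\lfloor N/2\rfloor-e$ and $N_2=\lceil N/2\rceil$, put
\[
\mathfrak J=\left\{g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(\fo): b\in\fq^{N_1},\ c\in\fq^{N_2}\right\}.
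\]
An eigenfunction is a \emph{microlocal lift of orientation} $\omega\in\cX_N$ if $\mathfrak J$ acts on it through $g\mapsto\omega(a^2/\det g)$. Let $\mathcal F_\omega$ contain one unit vector from each line of such lifts.

Fix eigenfunctions $\Psi_1,\Psi_2$ that are fixed by the Hecke involutions and orthogonal to the one-dimensional subrepresentations of $L^2(\mathbf X)$. Let $S$ consist of $\fq$ and the places where $B$ ramifies. Set
\[
\mu_\varphi(\Psi)=\int_{\mathbf X}\Psi|\varphi|^2,\qquad
V_\omega=\sum_{\varphi\in\mathcal F_\omega}L^{(S)}(\ad\varphi,1)\,\mu_\varphi(\Psi_1)\overline{\mu_\varphi(\Psi_2)} .
\]
We write $\E$ for an average. Since $|\cX_N|=(1-1/q)^2q^N$, the main result of \cite{N2} (Theorems 1 and 3 there) reads
\begin{equation}\label{eq:nelson}
\E_{\omega\in\cX_N}V_\omega=V+O(Nq^{-N}).
\end{equation}
Here $V=0$ if $\Psi_1,\Psi_2$ generate different representations. If both generate $\pi$, then $V$ is an explicit positive constant times $L^{(S)}(\pi,\frac12)\int\langle h\Psi_1,\Psi_2\rangle\,dh$, where $h$ runs over the normalizer of the diagonal torus.

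\subsection{Statement of main results}
For $1\leq M<N$, a \emph{block of depth $M$} is the set $\Omega$ of all characters in $\cX_N$ having a given restriction to $1+\fq^M$. Thus $|\Omega|\asymp q^M$. Put $V_\Omega=\E_{\omega\in\Omega}V_\omega$. We abbreviate
\[
\cE(Y)=\exp\bigl(-c_0Y^{1/[F:\mathbb Q]}\bigr),
\]
where the constant $c_0>0$ may change from line to line.

\begin{theorem}\label{thm:blocks}
Let $\Omega\subset\cX_N$ be any block of depth $M$.
\begin{enumerate}
\item[(i)] If $M\geq0.199N$, then $V_\Omega=V+O(q^{-N/3000})$.
\item[(ii)] For every $M$, one has $V_\Omega=V+O\bigl(q^{(N-5M)/2}\cE(q^{2M-N})\bigr)$.
\item[(iii)] Suppose $V\neq0$. There is a constant $C_0$ such that, for $(\frac13+\eps)N\leq M\leq\frac12N-C_0$, the average of $|V_\Omega-V|^2$ over the blocks of depth $M$ is $\gg_\eps q^{-N-M-\eps N}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:single}
For every $\eps>0$,
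\[
\E_{\omega\in\cX_N}|V_\omega-V|^2\ll_\eps q^{-(25/96-\eps)N}.
\]
\end{theorem}

\begin{remark}
Part (ii) with $M=N-1$ improves the error in \eqref{eq:nelson} to $O(\cE(q^N))$. A remark following \cite[Theorem 1]{N2} anticipated that an error $O(q^{-N})$ would be essentially optimal; this turns out not to be so. By (iii), the estimate (ii) is sharp up to a factor $q^{\eps N}$ at $M=N/2-O(1)$, and superpolynomial decay in $q^N$ stops at that depth.
\end{remark}

\begin{remark}
By Theorem \ref{thm:single}, $V_\omega=V+o(1)$ for all but $O(q^{(71/96+\eps)N})$ characters. Moreover the average of $V_\omega$ over an arbitrary subset of $\cX_N$ of size at least $q^{(71/96+\eps)N}$ tends to $V$.
\end{remark}

\begin{remark}
We expect that $V_\omega=V+o(1)$ for \emph{every} $\omega$, but we have not proved this. Even the bound $V_\omega\ll q^{\eps N}$ is the analogue of the problem of unit spectral windows, which is open on the modular surface \cite[\S1.2]{KY}. We have also kept the harmonic weights of \cite{N2}.
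\end{remark}

\subsection{An explicit formula}\label{sec:explicit}
Fix a nontrivial character $\psi$ of $\A/F$ that is unramified at $\fq$. Fix a union $\Sigma$ of cosets of $1+2\fq$ such that $\fo^\times=\Sigma\sqcup-\Sigma$, and put $W(z)=\vol(\Sigma\cap z^{-1}\Sigma)$ for $z\in\fo^\times$. The function $W$ is constant on cosets of $1+2\fq$, with $W(1)>0$ and $W(-1)=0$. For $\alpha\in k^\times$ define
\begin{equation}\label{eq:kernel}
\cK_\omega(\alpha)=\int_{\substack{z\in\fo^\times\\|z-1|^2=q^{-N}|2\alpha|}}W(z)\,\omega^{-2}(z)\,\psi\Bigl(2\alpha\,\frac{z+1}{z-1}\Bigr)\,dz .
\end{equation}

\begin{theorem}\label{thm:formula}
There is an even function $P$ on $k^\times$, independent of $N$ and $\omega$ and supported on the $\alpha$ with $\alpha^2\in F$, such that
\[
V_\omega=V+\sum_\alpha P(\alpha)\,\cK_\omega(\alpha)+O(\cE(q^N))\qquad\text{for all }\omega\in\cX_N .
\]
It satisfies $\sum_{|\alpha|=Y}|P(\alpha)|\ll Y\cE(1/Y)$ for all $Y>0$.
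\end{theorem}

The number $P(\alpha)$, defined in \eqref{eq:P}, is built from products of the Fourier coefficients of index $-\alpha^2$ of weight $3/2$ theta lifts of $\Psi_1$ and $\Psi_2$. Averaging over a block of depth $M$ truncates the sum to $|\alpha|\ll q^{N-2M}$.

\subsection{Comparison with earlier work}
A block of depth $M$ corresponds to a spectral window of length $\Delta=q^M$ at height $T=q^N$. On the modular surface, \emph{upper bounds} for the variance that are sharp up to $T^\eps$ are known in short windows. Jung \cite{J} reached $\Delta=T^{1/3}$. Khan and Young \cite{KY} reached $\Delta=T^{1/5}$ for Eisenstein observables, and Wang, Wang and Zhu \cite{WWZ} recently reached $\Delta=T^{1/5}$ for compactly supported ones. These proofs use Fourier expansions at the cusp and the Kuznetsov formula.

Theorem \ref{thm:blocks} is an asymptotic formula on a compact quotient. The factor $T^{1/2}\Delta^{-5/2}$ in (ii) is the one that limits \cite{KY,WWZ}, and (i) passes, by a small margin, the exponent $1/5$ at which it becomes trivial. Our sum over $\alpha$ is a counterpart of the sum of quadratic twists that appears in \cite{KY}. Its mean value is proportional to $V$ (Lemma \ref{lem:mean}), in parallel with the variance of closed geodesics found by Luo, Rudnick and Sarnak \cite{LRS}.

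\subsection{Discussion of method}
We start from Nelson's expression for variance sums as inner products of theta functions. We polarize it, placing the projector for $\omega$ in one slot and the projector for the whole family in the other. The product of the two unary theta series is then unfolded by Poisson summation, as in \cite{Ntheta}. Because the second projector is concentrated very near the identity, the resulting local integral can be evaluated exactly. This gives Theorem \ref{thm:formula}.

In Part II we write the sum over $\alpha$ as an integral of matrix coefficients of an operator-valued Eisenstein series. For Theorem \ref{thm:blocks}(i) we bound its operator norm by the $p$-adic van der Corput method (compare \cite{HB,Mi}), applied to unitary operators that do not commute. For Theorem \ref{thm:single} we expand a product of four automorphic forms in two ways, following \cite{BR,MV}, and use an amplifier in the sense of \cite{DFI} to separate the Eisenstein spectrum from the cuspidal spectrum.

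\subsection{General notation}
We call ``fixed'' anything independent of $N$, $M$ and $\omega$. Implied constants may depend on fixed data and on $\eps$. The symbol $\doteq$ means equality up to a fixed nonzero factor. Put $Q=q^N$ and
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad n'(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad t(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\quad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $\bN$ be the group of the $n(x)$; it is the stabilizer of the row vector $v_0=(0,1)$. We write $[\SL_2]$, $[\Mp_2]$, $[\PB^\times]$ for the adelic quotients, $f_{\bN}$ for the constant term of a function $f$ on $[\SL_2]$, and $\A^\fq$ for the adeles away from $\fq$. The traceless quaternions are denoted by $B^0$, and $\|\eta\|$ is the largest absolute value of a coordinate of $\eta$. Inner products are linear in the first variable.

For $\omega\in\cX_N$, choose $\beta=\beta_\omega$ with $\omega^{-1}(z)=\psi(\beta\log z)$ on a fixed neighborhood of $1$. Then $|\beta|=Q$. As $\omega$ varies, $\varpi^N\beta$ is equidistributed in each fixed finite quotient of $\fo^\times$.

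\part{The explicit formula}

\section{Local preliminaries}
In this section $B$ stands for $B_\fq=M_2(k)$. Fix $m>e$ such that $\Psi_1,\Psi_2$ are invariant under the principal congruence subgroup $K[m]<G$. Haar measure on $K[m]$ is the product measure in the coordinates $n'(x)n(y)\operatorname{diag}(z,1)$, where $x,y,z-1\in\fq^m$.

\subsection{An orbital integral}
We have
\begin{equation}\label{eq:AdH}
\Ad(n'(x)n(y))H=\begin{pmatrix}1+2xy&-2y\\2x(1+xy)&-1-2xy\end{pmatrix}.
\end{equation}
Hence $\cC=\{\lambda\Ad(\gamma)H:\lambda\in k^\times,\gamma\in K[m]\}$ is an open cone in $B^0$. An element $\eta\in\cC$ determines $\lambda=\lambda(\eta)$, and $\|\eta\|=|\lambda|$, $\nr\eta=-\lambda^2$. By invariance, $d\eta\doteq|\lambda|^2\,d\lambda\,d\gamma$ on $\cC$. Put $\cC_1=\{\eta\in\cC:\|\eta\|=1\}$ and
\[
\cO(\eta)=\E_{\gamma\in K[m]}\psi(\tr(\eta\Ad(\gamma)H)),\qquad \varphi_*(\eta)=\E_{\lambda\in\fo^\times}\cO(\lambda\eta).
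\]
Up to a constant, $\varphi_*$ is the Fourier transform of $1_{\cC_1}$. In particular it has compact support.

\begin{lemma}\label{lem:orb}
Let $\eta\in B^0$, with $\|\eta\|$ larger than a fixed constant. If $\eta\in\cC$, then $\cO(\eta)\doteq\psi(2\lambda(\eta))/\|\eta\|$. If $\eta\notin\cC$, then $\cO(\eta)=0$; in fact the corresponding average over $K[r]$ vanishes, where $r$ is minimal with $q^{2r}\geq\|\eta\|$.
\end{lemma}
\begin{proof}
By \eqref{eq:AdH}, $\cO(\lambda H)=\psi(2\lambda)\E_{x,y\in\fq^m}\psi(4\lambda xy)=q^{2m}\psi(2\lambda)/|4\lambda|$. On $K[r]$ the phase is affine in $(x,y)$ modulo $\fo$. The average over $K[r]$ therefore vanishes unless the off-diagonal entries of $\eta$ are $O(\|\eta\|^{1/2})$, which forces $\eta\in\cC$. Applying this to each $K[m]$-conjugate of $\eta$ gives the claim about $\cO$.
\end{proof}

\subsection{Averaged projectors}
Normalize Haar measure on $G$ so that the image of $\mathfrak J$ has volume $1/Q$; this does not depend on $N$. Let $f_\omega$ be the function on $G$ supported on that image and given there by $Q\,\omega(\det g/a^2)$. Let $f_\omega^m$ be its average under conjugation by $K[m]$. Fix an integer $N_0$ that is large in terms of $m$.

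\begin{lemma}\label{lem:proj}
Let $x=t+\eta\in\GL_2(\fo)$, with $t\in k$ and $\eta\in B^0$.
\begin{enumerate}
\item[(a)] If $\|\eta\|\leq q^{N_0}/Q$, then $f_\omega^m(x)=Q\,\cO(\beta\eta/t)$.
\item[(b)] If $\|\eta\|>q^{N_0}/Q$, then $f_\omega^m(x)=0$ unless $\eta\in\cC$. In that case, with $\lambda=\lambda(\eta)$,
\[
f_\omega^m(x)\doteq|\lambda|^{-1}\omega^{-1}\Bigl(\frac{t+\lambda}{t-\lambda}\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a matrix $\delta=O(Q^{-3/4})$ we have $f_\omega(1+\delta)=Q\,\psi(\beta\tr(\delta H))$. This gives (a).

Consider the vanishing in (b). If $\|\eta\|Q^{1/2}$ is large, then $x\in\mathfrak J$ already implies $\eta\in\cC$, and the same holds for the conjugates of $x$. Otherwise $\|\eta\|\ll Q^{-1/2}$, and we may take $t=1$. Let $r$ be minimal with $q^{2r}\geq Q\|\eta\|$. A $K[r]$-conjugate $\eta'$ of $\eta$ satisfies $\eta'-\eta=O(Q^{-3/4})$. Since $f_\omega/Q$ is a character of $\mathfrak J$, it follows that
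\[
f_\omega(1+\eta')=f_\omega(1+\eta)\,\psi(\beta\tr((\eta'-\eta)H)).
\]
If $\eta\notin\cC$, the average over $K[r]$ vanishes by Lemma \ref{lem:orb}, applied to $\beta\eta$. Again the same holds for the conjugates of $\eta$.

It remains to evaluate $f^m_\omega$ at $x=\operatorname{diag}(y,1)$, where $y=(t+\lambda)/(t-\lambda)$ is a unit and $l:=\ord(y-1)=\ord(2\lambda)\leq N-e-2m$. For $\gamma=n'(x_1)n(x_2)$,
\[
\gamma^{-1}x\gamma=1+(y-1)\begin{pmatrix}1+x_1x_2&x_2(1+x_1x_2)\\-x_1&-x_1x_2\end{pmatrix}.
\]
This lies in $\mathfrak J$ exactly when $x_i\in\fq^{m_i}$, where $m_1=\max(m,N_2-l)$ and $m_2=\max(m,N_1-l)$. The value of $f_\omega$ is then $Q\,\omega^{-1}(y)\,\omega^{-2}(1+(1-y^{-1})x_1x_2)$. The character $\omega^2$ has conductor exponent $N-e$, so integration over $x_2$ restricts $x_1$ to $\fq^{N-e-l-m_2}$. This ideal lies in $\fq^{m_1}$. Hence $f_\omega^m(x)=q^{2m+e+l}\omega^{-1}(y)$.
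\end{proof}

\subsection{Test functions}\label{sec:test}
Define Schwartz--Bruhat functions on $B$ by
\[
\phi_\omega(x)=1_{\GL_2(\fo)}(x)\,1_\Sigma(x_{11})\,f_\omega^m(x),\qquad \phi_N=\sum_{\omega\in\cX_N}\phi_\omega .
\]
Then
\begin{equation}\label{eq:half}
\phi_\omega(x)+\phi_\omega(-x)=1_{\fo^\times}(\det x)f^m_\omega(x).
\end{equation}
Write $\phi_\omega=\phi^\flat+\phi^\sharp$ according to the two cases of Lemma \ref{lem:proj}. Let $\varphi^\flat$ be the restriction of $\cO$ to $\|\eta\|\leq q^{N_0}$. Then
\begin{equation}\label{eq:flat}
\phi^\flat(t+\eta)=Q\,1_\Sigma(t)\varphi^\flat(\beta\eta/t),\qquad \phi_N(t+\eta)\doteq Q^2\,1_\Sigma(t)\varphi_*(\varpi^{-N}\eta).
\end{equation}
The second formula holds because $\sum_{\omega\in\cX_N}\omega(y)=0$ for $y\notin1+\fq^{N-1}$, so that the terms $\phi^\sharp$ cancel.

\subsection{The local integral}\label{sec:localint}
Write a point of $B\times B$ as $(t_1+\eta_1,t_2+\eta_2)$, and use the coordinates $c=t_1-t_2$, $s=t_1+t_2$, $\eta=(\eta_1,\eta_2)$. The difference of the two norms is $cs+\cQ(\eta)$, where $\cQ(\eta)=\nr\eta_1-\nr\eta_2$. Let $\rho$ and $\rho_0$ be the Weil representations of $\SL_2$ attached to the split forms $cs+\cQ$ and $\cQ$. For a Schwartz--Bruhat function $\Phi$ on $B\times B$, set
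\[
\Phi^\wedge((c,d);\eta)=\int\Phi(c,s;\eta)\psi(ds)\,\mathrm ds.
\]
One checks on generators that $(\rho(g)\Phi)^\wedge(v;\cdot)=\rho_0(g)\Phi^\wedge(vg;\cdot)$. For $\xi\neq0$ with $\cQ(\xi)=0$, put
\[
I_\Phi(\xi)=\int_{\bN\backslash\SL_2}(\rho(g)\Phi)^\wedge(v_0;\xi)\,dg .
\]
These definitions also make sense over $\A^\fq$. In Iwasawa coordinates $g=t(1/y)\kappa$,
\begin{equation}\label{eq:iwasawa}
I_\Phi(\xi)\doteq\iint(\rho(\kappa)\Phi)^\wedge((0,y);\xi/y)\,|y|^{-1}\,d^\times y\,d\kappa .
\end{equation}
Over $k$ the integral therefore converges absolutely. For fixed $\Phi$ it is $O(1/\|\xi\|)$, and it vanishes unless $\|\xi\|\ll1$.

There is a second expression over $k$. Parametrize $\bN\backslash\SL_2$ by the bottom row $(c,d)$, with representative $t(-1/c)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)n(d/c)$. Fourier inversion in $d$ gives
\begin{equation}\label{eq:cone}
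I_\Phi(\xi)\doteq\int_k\left(\int\Phi\Bigl(c,-\frac{\cQ(\eta)}c;\eta\Bigr)\psi\Bigl(\frac{\tr(\xi_1\eta_1)-\tr(\xi_2\eta_2)}c\Bigr)d\eta\right)\frac{dc}{|c|^3}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\xi=(\xi_1,\xi_2)\neq0$ with $\cQ(\xi)=0$.
\begin{enumerate}
\item[(a)] For $\Phi=\phi^\flat\otimes\overline{\phi_N}$, we have $I_\Phi(\xi)\ll Q^3/\|\xi\|$, and $I_\Phi(\xi)=0$ unless $\|\xi\|\ll1/Q$.
\item[(b)] For $\Phi=\phi^\sharp\otimes\overline{\phi_N}$, we have $I_\Phi(\xi)=0$ unless $\xi_1,\xi_2\in\cC$ and $\alpha:=\lambda(\xi_1)$ satisfies $|2\alpha|>q^{2N_0}/Q$. In that case $I_\Phi(\xi)\doteq|\alpha|^{-2}\cK_\omega(\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) On the support of $\Phi$ we have $t_1,t_2\in\Sigma$, so $|s|\geq|2|$. Thus $|c|\ll Q^{-2}$ in \eqref{eq:cone}, and for such $c$ we have $\Phi(c,s;\eta)=\Phi(0,s;\eta)$. Substitute $\eta\mapsto\varpi^N\eta$ and $c\mapsto\varpi^{2N}c$. By \eqref{eq:flat} this gives $I_\Phi(\xi)=Q^4I_{\Phi_0}(\varpi^{-N}\xi)$, with $\Phi_0$ in a fixed finite set. The claim follows.

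(b) Write $\eta_1=\lambda\Ad(\gamma)H$, where $|\lambda|>q^{N_0}/Q$. In \eqref{eq:cone}, $s=(\lambda^2+\nr\eta_2)/c$ with $\nr\eta_2\ll Q^{-2}$. We claim that $s$ may be replaced by $\lambda^2/c$. If either value gives a point of the support, then $|c|\gg|\lambda|^2$, so the two values differ by $O((Q|\lambda|)^{-2})$. By Lemma \ref{lem:proj}(b) and \eqref{eq:flat}, $\Phi$ is unchanged when $s$ moves by a small fixed multiple of $(Q|\lambda|)^{-1}$. As $N_0$ is large, the claim follows.

The integral over $\eta_2$ is now $\doteq Q^{-1}1_{\cC_1}(\varpi^N\xi_2/c)$. So we may assume that $\xi_2\in\cC$ and $\|\xi_2\|=Q|c|$. Then $\|\xi_1\|\geq|\nr\xi_1|^{1/2}=Q|c|$. The average over $\gamma$ equals $\cO(\lambda\xi_1/c)$, whose argument has norm greater than $q^{N_0}$. By Lemma \ref{lem:orb} it vanishes unless $\xi_1\in\cC$. In that case $|\alpha|=Q|c|$, and the average is $\doteq\psi(2\alpha\lambda/c)/(Q|\lambda|)$. The powers of $|\lambda|$ cancel, leaving
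\[
I_\Phi(\xi)\doteq Q^{-2}\iint\omega^{-1}\Bigl(\frac{t_1+\lambda}{t_1-\lambda}\Bigr)\psi\Bigl(\frac{2\alpha\lambda}c\Bigr)\frac{d\lambda\,dc}{|c|^3}.
\]
Here $t_1=(\lambda^2+c^2)/2c$ and $t_2=(\lambda^2-c^2)/2c$, and the domain is given by
\[
t_2\in\Sigma,\quad t_1+\lambda\in\Sigma,\quad t_1-\lambda\in\fo^\times,\quad Q|c|=|\alpha|,\quad|\lambda|>q^{N_0}/Q .
\]
Change to the variables $t_2$ and $z=(\lambda+c)/(\lambda-c)$. Then
\[
t_1\pm\lambda=z^{\pm1}t_2,\qquad c=\frac{t_2(z-1)^2}{2z},\qquad\frac\lambda c=\frac{z+1}{z-1},\qquad d\lambda\,dc=|c|\,dt_2\,dz .
\]
The integral over $t_2$ is $W(z)$. On the support of $W$ we have $|z+1|\geq|2|$, so the condition on $\lambda$ becomes $|z-1|>q^{N_0}/Q$. Since $Q|c|=|\alpha|$, we arrive at \eqref{eq:kernel}.
\end{proof}

\section{Global preliminaries}

\subsection{The variance as an inner product}
Let $\phi^\fq$ be the Schwartz--Bruhat function on $B_{\A^\fq}$ whose components are $1_{R_\fp}$ at the split finite places, $1_{R_\fp^\times}$ at the ramified finite places, and the Gaussian attached to $\psi$ at the real places. It is even and invariant under the main involution. For a Schwartz--Bruhat function $\phi$ on $B_\fq$, let $\SL_2(\A)$ act on $\phi\otimes\phi^\fq$ by the Weil representation of $(B,\nr)$, and put
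\[
\Theta(\phi,\Psi)(g)=\int_{[\PB^\times]}\Psi(x)\sum_{\gamma\in B}\bigl(g\cdot(\phi\otimes\phi^\fq)\bigr)(x^{-1}\gamma x)\,dx .
\]

\begin{lemma}\label{lem:theta}
$V_\omega\doteq\int_{[\SL_2]}\Theta(\phi_\omega,\Psi_1)\overline{\Theta(\phi_N,\Psi_2)}$.
\end{lemma}
\begin{proof}
For $f\in C_c^\infty(G)$ and an infinite-dimensional Hecke eigenspace $\pi\subset L^2(\mathbf X)$, put $\omega_\pi(f,\Psi)=\sum_\varphi\int\Psi\,\overline\varphi\,\pi(f)\varphi$, summed over an orthonormal basis of $\pi$. Given an auxiliary function $W_S\in C_c^\infty(F_S^\times)$, Nelson constructs a theta function on $[\PGL_2]$ and shows that it equals $\sum_\pi\omega_\pi(f,\Psi)\Phi_\pi$ \cite[\S\S4.4.4, 4.4.6, 4.5.1]{N2}. Here $\Phi_\pi$ is the vector in the Jacquet--Langlands lift of $\pi$ whose Kirillov function is $W_S$ at $S$ and the standard unramified one elsewhere. The $\Phi_\pi$ are mutually orthogonal, and $\|\Phi_\pi\|^2\doteq L^{(S)}(\ad\pi,1)$.

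Take $W_S$ to be the indicator of the units at finite places, and a nonnegative function supported on the positive reals at real places. Since the narrow class number is odd, the finite unit ideles surject onto $\A^\times/F^\times\A^{\times2}$. As each $\Phi_\pi$ is invariant under the corresponding diagonal matrices, inner products may be computed on $[\SL_2]$. There the theta function is a sum over $\tau\in F^\times/F^{\times2}$ of theta functions for the characters $\psi(\tau\,\cdot)$ \cite[\S3.6]{N2}. With our data, only totally positive $\tau$ of even order at every finite place contribute. Such $\tau$ are squares, again by the class number hypothesis.

At each real place, the Schwartz function is radial and nonnegative. Projecting onto the lowest $\mathrm{SO}(2)$-type replaces it with a nonzero multiple of the Gaussian. This multiplies all the $\|\Phi_\pi\|$ by one nonzero constant, because the archimedean components of $\Phi_\pi$ do not depend on $\pi$. Finally, $\Theta(\phi,\Psi)$ depends only on the even part of $\phi$, and $\omega_\pi(f^m_\omega,\Psi_i)=\omega_\pi(f_\omega,\Psi_i)$. By \eqref{eq:half}, the integral in the lemma is therefore
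\[
\doteq\sum_\pi L^{(S)}(\ad\pi,1)\,\omega_\pi(f_\omega,\Psi_1)\sum_{\omega'\in\cX_N}\overline{\omega_\pi(f_{\omega'},\Psi_2)} .
\]
By \cite[\S5.3]{N2}, $\pi(f_\omega)$ vanishes unless $\pi$ contains some $\varphi\in\mathcal F_\omega$. In that case it is the orthogonal projector onto $\mathbb C\varphi$, and the only other microlocal lifts in $\pi$ form one line, of orientation $\omega^{-1}$. That line is spanned by $\overline\varphi$, since $\overline\pi=\pi$. So the inner sum is $2\overline{\mu_\varphi(\Psi_2)}$.
\end{proof}

\subsection{Unfolding}\label{sec:unfold}
Put $\Phi^\fq=\phi^\fq\otimes\overline{\phi^\fq}$ and $I^\fq=I_{\Phi^\fq}$. We may write
\begin{equation}\label{eq:tensors}
(\Phi^\fq)^\wedge(v;\eta)=\sum_\nu\varphi_\nu(v)\,\phi_{1\nu}(\eta_1)\overline{\phi_{2\nu}(\eta_2)},
\end{equation}
a finite sum of factorizable functions with Gaussian components at infinity. For a Schwartz--Bruhat function $\phi$ on $B^0_\fq$, let $h_{i\nu}[\phi]$ be the theta lift of $\Psi_i$ to $[\Mp_2]$ with datum $\phi\otimes\phi_{i\nu}$. As $\Psi_i$ has mean zero, the zero vector does not contribute, and $h_{i\nu}[\phi]$ decays rapidly \cite[\S3.5.3]{N2}. The form
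\[
\fm(\phi,\phi')=\sum_\nu\varphi_\nu(0)\langle h_{1\nu}[\phi],h_{2\nu}[\phi']\rangle
\]
is invariant under the Weil representation of $\Mp_2(k)$. For a function $f$ on $B^0_\A\times B^0_\A$, write
\[
\mathcal T(f)=\iint_{[\PB^\times]^2}\Psi_1(x_1)\overline{\Psi_2(x_2)}\sum_{\substack{\xi_1,\xi_2\in B^0\\\nr\xi_1=\nr\xi_2\neq0}}f(x_1^{-1}\xi_1x_1,x_2^{-1}\xi_2x_2)\,dx_1\,dx_2 .
\]

We first bound the terms of such sums. Let $x_1,x_2$ lie in a fixed compact set, and write $\xi^x$ for the conjugated pair. By \eqref{eq:iwasawa}, $I^\fq(\xi^x)$ vanishes unless $\xi$ has bounded denominators away from $\fq$. The finite places contribute a sum of $\mathrm N\mathfrak a$ over divisors $\mathfrak a$ of a fixed multiple of the content of $\xi$ away from $\fq$. By the product formula, that content has norm $\ll\|\xi\|_\fq\prod_{v\mid\infty}\|\xi\|_v$. Each real place contributes $O(\|\xi\|_v^{-1}\exp(-c_0\|\xi\|_v))$. Hence
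\begin{equation}\label{eq:crude}
I^\fq(\xi^x)\ll\|\xi\|_\fq^2\exp(-c_0\|\xi\|_\infty).
\end{equation}
The product formula also gives, for $Y\ll1$,
\begin{equation}\label{eq:small}
\sum_{\|\xi\|_\fq\ll Y}\|\xi\|_\fq^{-2}|I^\fq(\xi^x)|\ll\cE(1/Y).
\end{equation}

\begin{lemma}\label{lem:unfold}
There are fixed $c_1,c_2\neq0$ such that, with $\Phi=\phi_1\otimes\overline{\phi_2}$,
\[
\int_{[\SL_2]}\Theta(\phi_1,\Psi_1)\overline{\Theta(\phi_2,\Psi_2)}=c_1\int_k\fm\bigl(\phi_1(t+\cdot),\phi_2(t+\cdot)\bigr)dt+c_2\,\mathcal T(I_\Phi\otimes I^\fq).
\]
\end{lemma}
\begin{proof}
The integrand involves a sum over $(c,s;\xi)\in F^2\times B^0\times B^0$, in which we may assume $\xi_1,\xi_2\neq0$. Poisson summation in $s$ turns it into the sum of $(\rho(g)(\Phi\otimes\Phi^\fq))^\wedge(v;\xi^x)$ over $v\in F^2$ and $\xi$. The sum of the absolute values decays rapidly on a Siegel set. The term $v=0$ gives the first term of the lemma. The nonzero $v$ form the single orbit $\bN(F)\backslash\SL_2(F)$, so their contribution unfolds to $\bN(F)\backslash\SL_2(\A)$. Integration over $\bN(F)\backslash\bN(\A)$ imposes $\cQ(\xi)=0$, and the remaining integral is $I_\Phi\otimes I^\fq$. The result converges absolutely by \eqref{eq:crude}.
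\end{proof}

\subsection{The coefficients}
For $\alpha\in k^\times$, let $\cC(\alpha)=\{\eta\in\cC:\nr\eta=-\alpha^2\}$. Define
\begin{equation}\label{eq:P}
P(\alpha)=c_3|\alpha|^{-2}\,\mathcal T\bigl(1_{\cC(\alpha)\times\cC(\alpha)}\otimes I^\fq\bigr),
\end{equation}
where the fixed constant $c_3\neq0$ is specified in \S\ref{sec:proofformula}. This is even in $\alpha$ and vanishes unless $\alpha^2\in F$. For $j\in\mathbb Z$ and a locally constant function $b$ on $\fo^\times$, put
\[
\cD_j(b)=q^{-j}\sum_{|\alpha|=q^j}P(\alpha)\,b(\varpi^{2j}\alpha^2).
\]
Set $h_{i\nu}=h_{i\nu}[1_{\cC_1}]$ and $h^b_{1\nu}=h_{1\nu}[b(-\nr(\cdot))1_{\cC_1}]$, and let $t_j=t(\varpi^j)\in\SL_2(k)$. The element $t_j$ acts on functions on $B^0_\fq\times B^0_\fq$ by $f\mapsto q^{-3j}f(\varpi^j\,\cdot)$. So \eqref{eq:tensors} gives
\begin{equation}\label{eq:period}
\cD_j(b)\doteq\sum_\nu\int_{\bN(\A^\fq)\backslash\SL_2(\A^\fq)}\varphi_\nu(v_0g)\,\bigl(h^b_{1\nu}\overline{h_{2\nu}}\bigr)_{\bN}(g\,t_j)\,dg .
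\end{equation}

\begin{lemma}\label{lem:Pbound}
$\sum_{|\alpha|=Y}|P(\alpha)|\ll Y\cE(1/Y)$.
\end{lemma}
\begin{proof}
For $Y\leq1$ this follows from \eqref{eq:small}. Let $Y>1$. On the horocycle $x\mapsto n(x)gt_j$, the passage from $h_{1\nu}$ to $h^b_{1\nu}$ multiplies each Fourier coefficient by a value of $b$. The $h_{i\nu}$ are bounded, so by Parseval the constant term in \eqref{eq:period} is $O(\|b\|_\infty)$. As $\varphi_\nu(v_0g)$ is integrable, $\cD_j(b)\ll\|b\|_\infty$. Take the supremum over $b$ with $\|b\|_\infty\leq1$.
\end{proof}

\section{Proof of the explicit formula}\label{sec:proofformula}
Combine Lemmas \ref{lem:theta} and \ref{lem:unfold}, and write $\phi_\omega=\phi^\flat+\phi^\sharp$.

Consider the first term of Lemma \ref{lem:unfold}. The function $\nr$ takes disjoint compact sets of values on the supports of $\phi^\sharp(t+\cdot)$ and $\phi_N(t+\cdot)$. Since $\fm$ is invariant under $\bN(k)$, the piece $\phi^\sharp$ contributes nothing. The form $\fm$ is also invariant under unitary dilations, and $\varphi_*$ is invariant under dilation by units. So by \eqref{eq:flat}, the piece $\phi^\flat$ contributes a constant
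\begin{equation}\label{eq:Vprime}
V'\doteq\fm(\varphi^\flat,\varphi_*)
\end{equation}
that does not depend on $N$ or $\omega$.

Now consider the second term. By Proposition \ref{prop:local}(a) and \eqref{eq:small}, $\phi^\flat$ contributes $O(\cE(Q))$. The function $I^\fq$ is even, so the substitution $\xi\mapsto-\xi$ shows that the two signs of $\lambda(\xi_1)$ carry equal weight. By Proposition \ref{prop:local}(b), for the appropriate $c_3$, the piece $\phi^\sharp$ contributes the sum of $P(\alpha)\cK_\omega(\alpha)$ over $|2\alpha|>q^{2N_0}/Q$. By Lemma \ref{lem:Pbound}, including the remaining $\alpha$ costs $O(\cE(Q))$.

This proves Theorem \ref{thm:formula} with $V'$ in place of $V$. The average of $\cK_\omega(\alpha)$ over $\omega\in\cX_N$ involves only $z$ with $z^2\in1+\fq^{N-1}$ and $W(z)\ne0$, so it vanishes unless $|\alpha|\ll1/Q$. Hence $\E_\omega V_\omega\to V'$, and \eqref{eq:nelson} gives $V'=V$. \qed

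We record a consequence for use in the lower bound.

\begin{lemma}\label{lem:mean}
$\lim_{j\to\infty}\cD_j(1)\doteq V$.
\end{lemma}
\begin{proof}
By equidistribution of long horocycles and dominated convergence in \eqref{eq:period}, the limit is $\doteq\sum_\nu(\int\varphi_\nu)\langle h_{1\nu},h_{2\nu}\rangle$. The symmetry $\phi^\fq(-t+\eta)=\phi^\fq(t+\eta)$ gives $\Phi^\fq(c,0;\eta)=\Phi^\fq(0,c;\eta)$, and hence $\int(\Phi^\fq)^\wedge(v;\eta)\,dv=(\Phi^\fq)^\wedge(0;\eta)$. So the limit is $\doteq\fm(1_{\cC_1},1_{\cC_1})$. Since $\fm$ is invariant under the Fourier transform, this is $\doteq\fm(\varphi_*,\varphi_*)$. Averaging \eqref{eq:Vprime} over dilations by units shows that $V\doteq\fm(\varphi_*,\varphi_*)$ as well.
\end{proof}

\part{Application to short families}

\section{Preliminaries}\label{sec:model}
In \S\S\ref{sec:model}--\ref{sec:meansquare} we treat one term of \eqref{eq:period} at a time and drop the index $\nu$. Fix a large integer $C$, and let
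\[
\bK=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\fo):a-1,\ c,\ d-1\in\fq^C\right\},\qquad\mathcal V=v_0\bK=\fq^C\times(1+\fq^C).
\]
We identify $\bK$ with the subgroup of $\Mp_2(k)$ generated by the canonical lifts of $n(\fo)$ and $n'(\fq^C)$. The forms $h_1,h_2$ are invariant under $n(\fo)$, because $\nr(\cC_1)\subset\fo$. For $C$ large they are therefore invariant under $\bK$.

Let $u$ be a large even integer. Put $U=q^u$, $\psi_u(x)=\psi(\varpi^{-u}x)$ and $\cH=L^2(\fo/\fq^u)$, with the probability measure. The group $\bK$ permutes $\fo/\fq^u$ by fractional linear transformations, and so acts unitarily on $\cH$. The action on $\fo/\fq^u$ is transitive, and the stabilizer of $0$ is conjugated into $\bK$ by $\kappa\mapsto t_{u/2}^{-1}\kappa\,t_{u/2}$. Hence the vectors
\[
\bh_i(g)\in\cH,\qquad\bh_i(g)(x)=h_i(g\,n(x)\,t_{u/2}),
\]
satisfy $\bh_i(g\kappa)=\kappa^{-1}\bh_i(g)$ for $\kappa\in\bK$. They have norm $O(1)$.

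Let $b$ be a function on $\fo/\fq^u$ supported on the units. Let $A$ be the operator on $\cH$ that multiplies the function $x\mapsto\psi_u(-Dx)$ by $b(D)$. It commutes with $n(\fo)$, so $A_v:=\kappa^{-1}A\kappa$ depends only on $v=v_0\kappa\in\mathcal V$, and only on $v$ modulo $\fq^u$. For $\lambda\in1+\fq^C$, replacing $v$ by $\lambda v$ amounts to replacing $b(D)$ by $b(\lambda^2D)$. Put $A_v=0$ for $v\notin\mathcal V$.

The vector attached to $h_1^b$ is $A\bh_1(g)$. So with
\[
f_b(g)=\langle A\bh_1(g),\bh_2(g)\rangle,\qquad i=j-u/2,
\]
formula \eqref{eq:period} becomes
\begin{equation}\label{eq:period2}
\cD_j(b)\doteq\int_{\bN(\A^\fq)\backslash\SL_2(\A^\fq)}\varphi(v_0g)\,(f_b)_{\bN}(g\,t_i)\,dg .
\end{equation}
Moreover $f_b(g\kappa^{-1})=\langle A_{v_0\kappa}\bh_1(g),\bh_2(g)\rangle$. The set $\bN(k)t_i\bK$ has volume $\doteq q^{2i}$ in $\bN(k)\backslash\SL_2(k)$, so \eqref{eq:period2} is the unfolded form of
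\begin{equation}\label{eq:operator}
\cD_j(b)\doteq\int_{[\SL_2]}\langle T_g\bh_1(g),\bh_2(g)\rangle\,dg,\qquad T_g=q^{-2i}\sum_{v\in\Lambda_g}\varphi(v^\fq)A_{v_\fq}.
\end{equation}
Here $\Lambda_g\subset\A^2$ is the lattice $F^2g$, with its $\fq$-component multiplied by $\varpi^i$.

\section{Cancellation against an analytic phase}

\subsection{Statement of result}
Let $\fo\langle w\rangle$ denote the ring of power series whose coefficients lie in $\fo$ and tend to zero; we call such series, in any number of variables, \emph{integral}. Say that $b$ is \emph{admissible} if it is supported on a disc $D_0+\fq^C\subset\fo^\times$ and is given there by $\psi_u(\sigma(D))$, where
\begin{equation}\label{eq:admissible}
\sigma(D_0+\varpi^Cw)\in\varpi^{2C}\fo\langle w\rangle,\qquad\Bigl|\partial_\lambda^5\,\sigma(\lambda^2D)\big|_{\lambda=1}\Bigr|\gg1\quad(D\in D_0+\fq^C).
\end{equation}

\begin{proposition}\label{prop:vdc}
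If $b$ is admissible and $j-u/2\geq0.249u$, then $\cD_j(b)\ll U^{-1/280}$.
\end{proposition}

\subsection{Wave packets}
For $p=(x,D,\tau)\in\fo\times(D_0+\fq^C)\times\fo$, define $e_p\in\cH$ by
\[
e_p(y)=U^{1/4}\,1_{x+\fq^{u/2}}(y)\,\psi_u(\tau-D(y-x)).
\]
If $x'\equiv x$ and $D'\equiv D$ modulo $\fq^{u/2}$, then
\begin{equation}\label{eq:close}
e_{(x',D',\tau')}=\psi_u(\tau'-\tau+D(x'-x))\,e_{(x,D,\tau)}.
\end{equation}
One $e_p$ from each such class gives an orthonormal basis of the span $\cH_0$ of the frequencies $D\in D_0+\fq^C$. The vector $e_p$ involves only frequencies congruent to $D$ modulo $\fq^{u/2}$. First-order Taylor expansions are exact modulo $\fq^u$ on discs of radius $U^{-1/2}$. Therefore $Ae_p=e_{\Phi^\sigma(p)}$ and $\kappa e_p=e_{\kappa p}$, where
\begin{align*}
\Phi^\sigma(x,D,\tau)&=(x+\sigma'(D),\ D,\ \tau+\sigma(D)-D\sigma'(D)),\\
\kappa(x,D,\tau)&=(\kappa x,\ (cx+d)^2D,\ \tau),\qquad v_0\kappa=(c,d).
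\end{align*}
Thus each $A_v$ with $v\in\mathcal V$ is unitary on $\cH_0$ and zero on its complement. It acts by $A_ve_p=e_{\Phi_v(p)}$, where $\Phi_v=\kappa_v^{-1}\Phi^\sigma\kappa_v$ and $\kappa_v$ is the lower triangular element with bottom row $v$. In the coordinates $x$, $\varpi^{-C}(D-D_0)$, $\tau$ and $\tilde v=\varpi^{-C}(v-v_0)$, the maps $\Phi_v^{\pm1}$ are given by integral series.

\subsection{Fourfold differences}
Put $l=\lceil0.1885u\rceil$ and $l'=\lfloor0.0575u\rfloor$. For $w_n=\varpi^{l+C}\tilde w_n$ with $\tilde w_n\in\fo^2$, define unitary operators on $\cH_0$ recursively by
\[
A_{v;w_1,\dots,w_n}=(A_{v;w_1,\dots,w_{n-1}})^{-1}A_{v+w_n;w_1,\dots,w_{n-1}},
\]
starting from $A_v$. Write $\mathbf w=(w_1,\dots,w_4)$.

\begin{lemma}\label{lem:diff}
We have $A_{v;\mathbf w}e_p=\psi_u(S_p(v,\mathbf w))e_p$, where the scalar depends on $\tilde v$ only modulo $\fq^{u-4l}$. For each $p$ there is a function $Z_p\geq0$ of $\tilde{\mathbf w}$ modulo $\fq^{l'}$ such that
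\[
|\E_{v\in\mathcal V}\psi_u(S_p(v,\mathbf w))|\leq Z_p(\tilde{\mathbf w}),\qquad\E_{\tilde{\mathbf w}}Z_p(\tilde{\mathbf w})\ll u^3q^{-l'} .
\]
\end{lemma}
\begin{proof}
Define maps $\Phi_{v;\mathbf w}$ by the same recursion. They are given by integral series in the above coordinates and the $\varpi^{-C}w_n$, and they reduce to the identity when any $w_n$ is zero. Hence every monomial of $\Phi_{v;\mathbf w}(p)-p=(\delta x,\delta D,\delta\tau)$ involves all four $w_n$. Since $4l\geq u/2$, \eqref{eq:close} applies, with
\[
S_p=\delta\tau+D\,\delta x=\varpi^{4l}\Upsilon_{\tilde v}(\tilde w_1,\dots,\tilde w_4)+\varpi^{5l}\mathcal R(\tilde v,\tilde{\mathbf w}).
\]
Here $\Upsilon$ and $\mathcal R$ are integral series, and $\Upsilon$ is multilinear in the $\tilde w_n$. This proves the first assertion.

Let $\Upsilon'_{\tilde v}$ be the $5$-linear form obtained by differentiating $\Upsilon$ in $\tilde v$. We claim that it has a coefficient of size $\gg1$. To see this, take $w_n=\epsilon_nv$ and base point $\lambda v$. We have $\Phi_{\lambda v}=\kappa_v^{-1}\Phi^{\sigma(\lambda^2\cdot)}\kappa_v$, and $\sigma\mapsto\Phi^\sigma$ is a homomorphism. So $\Phi_{\lambda v;\mathbf w}=\kappa_v^{-1}\Phi^{\tilde\sigma}\kappa_v$, where $\tilde\sigma$ is the fourfold difference of $\sigma(\lambda^2\,\cdot)$ in $\lambda$ with steps $\epsilon_n$. Since $\kappa_v$ preserves the differential form $d\tau+D\,dx$, we get $S_p=\tilde\sigma(D_1)+O(\tilde\sigma'(D_1)^2)$, where $D_1=(cx+d)^2D$ and $v=(c,d)$. The multilinear part of this is $\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,\partial_\lambda^4\sigma(\lambda^2D_1)$. Thus
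\[
\Upsilon'_{\tilde v}(v,v,v,v,v)=\varpi^{5C}\,\partial^5_\lambda\sigma(\lambda^2D_1)\big|_{\lambda=1},
\]
and the claim follows from \eqref{eq:admissible}.

Now shift $\tilde v$ by $\varpi^{u-4l-l'}\tilde w_5$, with $\tilde w_5\in\fo^2$. As $l'\leq l$ and $2l'\leq u-4l$, this changes $S_p$ by $\varpi^{u-l'}\Upsilon'_{\tilde v}(\tilde w_1,\dots,\tilde w_5)$ modulo $\fq^u$. Averaging over $\tilde w_5$, we may take $Z_p(\tilde{\mathbf w})$ to be the measure of the set of $\tilde v$ with $\Upsilon'_{\tilde v}(\tilde{\mathbf w},\cdot)\equiv0\pmod{\fq^{l'}}$. Substituting a random vector into one slot of a multilinear form raises the least valuation of its coefficients by at least $n$ with probability at most $q^{-n}$. Four such substitutions give the bound on $\E Z_p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:vdc}}
In \eqref{eq:operator}, take $g$ in a Siegel set. Then $g$ lies in $t(y)$ times a fixed compact set, with $|y|\gg1$, and the measure is $\ll|y|^{-2}d^\times y$. Counting lattice points gives $\|T_g\|\ll1+q^{-i}|y|$. So the range $|y|>U^{0.002}$ contributes $O(U^{-0.004})$.

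It remains to show that $\|T_g\|\ll U^{-1/280}$ for $|y|\leq U^{0.002}$. By a partition of unity at infinity, we may assume that $\varphi$ is supported in a translate of a fixed compact set, has fixed level, and has bounded derivatives of each order. For any such $\varphi$, and any function $f$ on $\fo^2$ that is periodic modulo $\fq^n$ with $n\leq0.246u+O(1)$, Poisson summation gives
\begin{equation}\label{eq:poisson}
q^{-2i}\sum_{v\in\Lambda_g}\varphi(v^\fq)f(v_\fq)=\int\varphi\int f+O(U^{-1}\|f\|_1).
\end{equation}
Indeed, by the product formula, a nonzero dual vector that contributes has a coordinate whose archimedean absolute values have product $\gg q^{i-n}/|y|\gg U^{0.001}$.

Write $\mathbf E_v=q^{-2i}\sum_v$, the sum being over $v\in\Lambda_g$ with $v_\fq\in\mathcal V$. Write $\mathbf E_w=q^{2l-2i}\sum_w$, the sum being over $w\in\Lambda_g$ with $w_\fq\equiv0\pmod{\fq^{l+C}}$ and with $w^\fq$ in a fixed compact set containing the differences of points in the support of $\varphi$. By \eqref{eq:poisson}, both have total mass $O(1)$. Let $\mathbf f\in\cH_0$ be a unit vector. Split $v_\fq$ into its $q^{2l}$ classes modulo $\fq^{l+C}$ and apply Cauchy--Schwarz:
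\[
\|\mathbf E_v\varphi(v)A_v\mathbf f\|^2\leq\mathbf E_w\mathbf E_v\,\overline{\varphi(v)}\varphi(v+w)\,\langle A_{v;w}\mathbf f,\mathbf f\rangle .
\]
This step uses only that the $A_v$ are unitary, so it can be iterated. After four steps,
\[
\|T_g\mathbf f\|^{16}\ll\mathbf E_{\mathbf w}\mathbf E_v\,\varphi_{\mathbf w}(v)\langle A_{v;\mathbf w}\mathbf f,\mathbf f\rangle\leq\max_p\,\mathbf E_{\mathbf w}\bigl|\mathbf E_v\varphi_{\mathbf w}(v)\psi_u(S_p(v,\mathbf w))\bigr| .
\]
Here $\varphi_{\mathbf w}$ is a product of sixteen translates of $\varphi$ and $\overline\varphi$, and we have used that the $e_p$ diagonalize all the $A_{v;\mathbf w}$.

Both $u-4l$ and $l+l'$ are at most $0.246u+1$. We may therefore apply \eqref{eq:poisson} in $v$, then Lemma \ref{lem:diff}, and then \eqref{eq:poisson} with a smooth majorant in each $w_n$. This gives $\|T_g\|^{16}\ll u^3U^{-0.0575}$. Since $0.0575/16>1/280$, the proof is complete. \qed

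\section{Mean square over characters}\label{sec:meansquare}

\subsection{Statement of result}
\begin{proposition}\label{prop:ms}
Let $N/3\leq u'\leq2N$ and $|j|\leq2N$. As $\chi$ runs over the characters of $\fo^\times$ of conductor exponent $u'$,
\[
\sum_\chi|\cD_j(\chi)|^2\ll q^{(2-25/96+\eps)u'-2j}.
\]
\end{proposition}

We apply \S\ref{sec:model} with $b=\chi$ and with $u\in\{u',u'+1\}$ even, writing $A_{\chi,v}$ for $A_v$. Then $A_{\chi,\lambda v}=\chi(\lambda)^2A_{\chi,v}$. Hence
\begin{equation}\label{eq:equiv}
f_\chi(g\kappa)=\chi(d)^{-2}f_\chi(g)\qquad\text{if }\kappa\in\bK,\ v_0\kappa\equiv(0,d)\pmod{\fq^u}.
\end{equation}
Let $\vartheta=7/64$, the exponent towards the Ramanujan conjecture given by \cite{BB}. Put $L=U^{(1-2\vartheta)/3}=U^{25/96}$, and let $\mathcal L$ be the set of primes of $F$ with norm in $[L,2L]$. For $\ell\in\mathcal L$, let $T_\ell$ be $(\mathrm N\ell)^{-1}$ times the Hecke operator on $[\SL_2]$ attached to the double coset of $t(\varpi_\ell)$. An \emph{amplifier} is an operator $\mathcal A=\E_{\ell\in\mathcal L}x_\ell T_\ell$ with $|x_\ell|\leq1$.

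\subsection{The amplified $L^2$-norm}
\begin{lemma}\label{lem:bessel}
For each operator $Z$ on $\cH$, we have $\sum_\chi\E_{c\in\fq^C}|\tr(A_{\chi,(c,1)}Z)|^2\ll\|Z\|_{\mathrm{HS}}^2$.
\end{lemma}
\begin{proof}
There are $\asymp U$ classes $c$ modulo $\fq^u$, and $\|A_{\chi,v}\|^2_{\mathrm{HS}}\leq U$. It therefore suffices to show that each of these operators is orthogonal to all but $O(1)$ of the others. After conjugating by $n'(\fq^C)$, we may assume that it is $A_{\chi',v_0}$. The function $J(v)=\langle A_{\chi,v},A_{\chi',v_0}\rangle_{\mathrm{HS}}$ satisfies
\[
J(\lambda v)=\chi(\lambda)^2J(v),\qquad J(v\,n(s)t(\lambda))=\chi'(\lambda)^{-2}J(v)\qquad(\lambda\in1+\fq^C,\ s\in\fo).
\]
Suppose that $J(c,1)\neq0$. If $\lambda^2=1+cs$, then $(c,1)n(s)t(\lambda)=\lambda(c,1)$. So $\chi^2=\chi'^{-2}$ on $1+c\fo$. If $c(\lambda-1)\in\fq^u$, then $(c,1)t(1/\lambda)\equiv\lambda(c,1)$. So $\chi^2(\lambda)=\chi'^2(\lambda)$ for such $\lambda$.

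If $\ord c\leq u-C$, both conclusions hold on $1+\fq^{u-C}$. Then $\chi^4$ is trivial there, which is impossible for $C\geq2e+2$. So $\ord c>u-C$, and $\chi^2=\chi'^2$ on $1+\fq^C$. This leaves $O(1)$ pairs $(\chi,c)$.
\end{proof}

\begin{lemma}\label{lem:amplified}
We have $\sum_\chi\|f_\chi\|^2\ll1$, and $\sum_\chi\|\mathcal Af_\chi\|^2\ll U^\eps/L$ for every amplifier $\mathcal A$.
\end{lemma}
\begin{proof}
Let $Z(g)$ be the rank one operator $\bh_1(g)\otimes\overline{\bh_2(g)}$. Then $f_\chi(g\,n'(-c))=\tr(A_{\chi,(c,1)}Z(g))$. Lemma \ref{lem:bessel} gives the first bound, and reduces the second to a bound for $\int\|\mathcal AZ\|^2_{\mathrm{HS}}$. On expanding the square we meet the integrals
\[
J(\gamma)=\int_{[\SL_2]}\langle Z(g\gamma),Z(g)\rangle_{\mathrm{HS}}\,dg=\int_{[\SL_2]}\langle\bh_1(g\gamma),\bh_1(g)\rangle\overline{\langle\bh_2(g\gamma),\bh_2(g)\rangle}\,dg .
\]
Here $\gamma$ lies in the double coset of $t(y)$, where the idele $y$ generates a divisor $\mathfrak n$ of $\ell\ell'$, with $\ell,\ell'\in\mathcal L$. We claim that
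\begin{equation}\label{eq:J}
J(\gamma)\ll(\mathrm N\mathfrak n)^{-2+2\vartheta}+U^{-1+2\vartheta+\eps}.
\end{equation}

Let $h$ be $h_1$ or $h_2$, and put $f=h(\cdot\,\gamma)\overline h$. This function is bounded and $\bK$-invariant, and $\langle\bh(g\gamma),\bh(g)\rangle=\E_{|s|\leq U}f(g\,t_{u/2}\,n(s))$. Let $f_0=f-\int f$. The square of the $L^2$-norm of this average is
\[
\Bigl|\int f\Bigr|^2+\E_{|s|\leq U}\langle n(s)f_0,f_0\rangle .
\]
By decay of matrix coefficients (\cite{BB} and \cite[\S2.5]{MV}), $\langle n(s)f_0,f_0\rangle\ll(1+|s|)^{-1+2\vartheta+\eps}$. At the primes of $\mathcal L$, the form $h$ generates the unramified genuine representation whose Satake parameter is that of $\Psi_1$ or $\Psi_2$, up to sign \cite{W}. So $\int f$ is $\|h\|^2$ times a value of its spherical function, which is $\ll(\mathrm N\mathfrak n)^{-1+\vartheta}$. Now \eqref{eq:J} follows by Cauchy--Schwarz.

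For $\ell\neq\ell'$, the operator $T_\ell T_{\ell'}$ has mass $\asymp L^2$, all at $\mathfrak n=\ell\ell'$. The operator $T_\ell^2$ has mass $\asymp L^n$ at $\mathfrak n=\ell^n$, for $n=0,1,2$. Hence
\[
\int\|\mathcal AZ\|_{\mathrm{HS}}^2\ll|\mathcal L|^{-1}+L^{-2+4\vartheta}+L^2U^{-1+2\vartheta+\eps}\ll U^\eps/L.\qedhere
\]
\end{proof}

\subsection{Amplifying Eisenstein series}
On the representation induced from a unitary character $\mu$ of $\A^\times/F^\times$, the operator $T_\ell$ acts by $\lambda_\mu(\ell)=\mu(\ell)+\overline{\mu(\ell)}+1-1/\mathrm N\ell$. Fix an ideal $\mathfrak n_0$. Let $\mathcal M$ be the set of $\mu$ whose finite conductor divides $\mathfrak n_0\fq^u$ and is divisible by $\fq^{u/2}$, and whose archimedean parameters have size at most $U$.

\begin{lemma}\label{lem:cover}
There are $O(U^\eps)$ amplifiers such that, for each $\mu\in\mathcal M$, one of them has eigenvalue $\gg U^{-\eps}$ at $\mu$.
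\end{lemma}
\begin{proof}
Call $\mu$ \emph{bad} if $|\E_{\ell\in\mathcal L}\mu(\ell)|\geq1/8$. If $\mu$ is not bad, the choice $x_\ell=1$ gives an eigenvalue at least $1/2$.

Consider a set of $J$ bad characters of analytic conductor $U^{O(1)}$. Suppose that at most $J_0$ of them lie in any one segment $\{\mu|\cdot|^{it}:|t|\leq1\}$. Take $n$ fixed and large, and put $X=(2L)^n$. By the functional equation, a smooth sum of length $X$ of the quotient of two of these characters is negligible, apart from the polar term that occurs when the quotient is $|\cdot|^{it}$. By duality this gives a large sieve inequality with constant $O(J_0X+J)$. Applied to $(\E_\ell\mu(\ell))^n$, it yields
\begin{equation}\label{eq:bad}
J\ll J_0X|\mathcal L|^{-n}\ll J_0(\log U)^n .
\end{equation}
In particular, the bad elements of $\mathcal M$ are covered by $O(U^{2\eps})$ segments $\{\mu|\cdot|^{it}:|t|\leq U^{-\eps}\}$ with $\mu\in\mathcal M$.

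Take one such $\mu$, and put $J_1=(\log U)^{n+1}$. The quotient of any two of the characters $\mu^{3a}$, $1\leq a\leq J_1$, is ramified at $\fq$. By \eqref{eq:bad}, one of them is not bad. For that $a$,
\[
\tfrac78\leq\E_\ell|\mu(\ell)^{3a}-1|\leq J_1\E_\ell|\mu(\ell)^3-1|\leq2J_1\E_\ell|1+\mu(\ell)+\overline{\mu(\ell)}| .
\]
So the amplifier with $x_\ell=\operatorname{sgn}\lambda_\mu(\ell)$ has eigenvalue $\gg1/J_1$ at $\mu$, and hence on the whole segment.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ms}}
Let $K^\fq$ be the standard maximal compact subgroup of $\SL_2(\A^\fq)$. For a bounded smooth function $f$ on $[\SL_2]$ satisfying \eqref{eq:equiv}, put
\[
\cN(f)=\int_{\A^\times/F^\times}\int_{K^\fq}|f_{\bN}(t(y)\kappa)|^2\,|y|^{-2}\,d\kappa\,d^\times y .
\]

\emph{Step 1: $|\cD_j(\chi)|^2\ll Nq^{-2i}\cN(f_\chi)+Q^{-20}$.} Write \eqref{eq:period2} in Iwasawa coordinates. By \eqref{eq:equiv}, we may also integrate the absolute value over $t(1+\fq^C)$, and then fold over $F^\times$. For a Schwartz--Bruhat function $\varphi_0$ on $\A$ we have $\sum_{\gamma\in F^\times}|\varphi_0(\gamma y)|\ll\min(|y|^{-1},|y|^{-3})$. Hence
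\[
\cD_j(\chi)\ll\int_{\A^\times/F^\times}\min(|y|,|y|^{-1})\int_{K^\fq}|(f_\chi)_{\bN}(t(\varpi^i/y)\kappa)|\,d\kappa\,d^\times y .
\]
The range $|y|\leq Q^{-10}$ contributes $O(Q^{-10})$, as $f_\chi$ is bounded. On the rest, apply Cauchy--Schwarz.

\emph{Step 2: $\cN(f)\ll U\|f\|^2$.} Consider the part of $t(F^\times)\bN(\A)\backslash\SL_2(\A)$ on which the compact Iwasawa coordinate at $\fq$ is upper triangular modulo $\fq^u$. By \eqref{eq:equiv}, the integral of $|f_{\bN}|^2$ over this part is $\asymp\cN(f)/U$, and there $f_{\bN}$ transforms on the left under $t(1+\fq^C)$ by the nontrivial character $\chi^2$. Let $f'$ be a test function with this transformation law, and let $E_{f'}$ be its pseudo-Eisenstein series. The intertwining operators involved have no poles to the right of the unitary axis, and are unitary on it. So the inner product formula \cite[II.2.1]{MW} gives $\|E_{f'}\|^2\ll\|f'\|^2$. Thus $\langle f_{\bN},f'\rangle=\langle f,E_{f'}\rangle\ll\|f\|\|f'\|$, and the claim follows by duality.

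\emph{Step 3: $\sum_\chi\cN(f_\chi)\ll U^{1+\eps}/L$.} Apply Plancherel's formula on $\A^\times/F^\times$ to $y\mapsto|y|^{-1}f_{\bN}(t(y)\kappa)$. This writes $\cN(f)$ as an integral over unitary characters $\mu$. On the $\mu$-component, $T_\ell$ acts by $\lambda_\mu(\ell)$, and the Casimir operator at a real place acts by a scalar of size $\asymp1+t^2$, where $t$ is the parameter of $\mu$ at that place. For $f=f_\chi$, the characters that occur agree with $\chi^2$ on $1+\fq^C$ and have bounded ramification at the other finite places.

A Casimir operator sends $f_\chi$ to a finite sum of functions of the same shape, built from derivatives of $h_1$ and $h_2$. The first bound of Lemma \ref{lem:amplified} applies to these too. So by Step 2, the characters $\mu\notin\mathcal M$ contribute $O(1)$ in total. By Lemma \ref{lem:cover}, the characters $\mu\in\mathcal M$ contribute $\ll U^\eps\max_{\mathcal A}\sum_\chi\cN(\mathcal Af_\chi)$. This is $\ll U^{1+\eps}/L$ by Step 2 and Lemma \ref{lem:amplified}.

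Since $q^{-2i}=Uq^{-2j}$, Steps 1 and 3 prove the proposition. \qed

\section{Deduction of the main theorems}

\subsection{Decomposition}
For $r\geq0$, put $j=N-2r+e$ and
\[
R_r(\omega)=\sum_{|\alpha|=q^j}P(\alpha)\cK_\omega(\alpha),\qquad\mathcal P_r(s)=\sum_{|\alpha|=q^j}P(\alpha)\psi(2\alpha s).
\]
The kernel $\cK_\omega$ vanishes for all other values of $|\alpha|$. By \eqref{eq:kernel},
\begin{equation}\label{eq:Rr}
R_r(\omega)=\int_{\substack{z\in\fo^\times\\|z-1|=q^{-r}}}W(z)\,\omega^{-2}(z)\,\mathcal P_r\Bigl(\frac{z+1}{z-1}\Bigr)\,dz .
\end{equation}
Theorem \ref{thm:formula} says that $V_\omega=V+\sum_{r\geq0}R_r(\omega)+O(\cE(Q))$.

Averaging over a block of depth $M>2e$ restricts $z$ to $z^2\in1+\fq^M$. Since $W(-1)=0$, this means $z\in1+\fq^{M-e}$. Hence
\begin{equation}\label{eq:block}
V_\Omega=V+\sum_{r\geq M-e}R_r(\omega)+O(\cE(Q))\qquad\text{for any }\omega\in\Omega .
\end{equation}

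\subsection{Proof of Theorem \ref{thm:blocks}(ii)}
We first show that $\cK_\omega(\alpha)\ll\delta:=q^{-(N+r)/2}$ for $|\alpha|=q^j$. This is trivial for $r\geq N$, so let $r<N$. On discs whose radius is a small fixed multiple of $\delta$, the phase in \eqref{eq:kernel} is affine modulo $\fo$, with derivative $2\beta/z-4\alpha/(z-1)^2$. So only those $z$ contribute for which $2\beta-4\alpha z/(z-1)^2\ll1/\delta$. We have
\[
\frac z{(z-1)^2}-\frac{z'}{(z'-1)^2}=\frac{(z-z')(1-zz')}{(z-1)^2(z'-1)^2},
\]
so two such points satisfy $|z-z'||1-zz'|\ll q^{-r}\delta$. One of the two factors is at least $|1-z^2|$, which is $\gg q^{-r}$ on the support of $W$. Hence $z'$ lies within $O(\delta)$ of $z$ or of $1/z$. This proves the bound.

With Lemma \ref{lem:Pbound} we obtain
\begin{equation}\label{eq:Rbound}
R_r(\omega)\ll q^{(N-5r)/2}\cE(q^{2r-N}).
\end{equation}
Summing over $r$ in \eqref{eq:block}, or over all $r\geq0$ when $M\leq2e$, gives (ii). \qed

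\subsection{Proof of Theorem \ref{thm:blocks}(i)}
By \eqref{eq:Rbound}, the terms with $r\geq0.2005N$ contribute $O(Q^{-1/800})$. So let $0.199N-e\leq r\leq0.2005N$.

In the variable $x=(z-1)/(z+1)$, the phase in \eqref{eq:kernel} is $4\beta\operatorname{artanh}x+2\alpha/x$, and the amplitude is constant. The critical points are $x=\tau/\sqrt{1+\tau^2}$, where $\tau\in k$ satisfies $\alpha=2\beta\tau^2$; here $|\tau|\asymp q^{-r}$. They are nondegenerate. The $p$-adic stationary phase formula gives
\[
\cK_\omega(\alpha)=q^{-(N+r)/2}\sum_{2\beta\tau^2=\alpha}\gamma(\tau)\,\psi\Bigl(4\beta\bigl(\operatorname{arsinh}\tau+\tau\sqrt{1+\tau^2}\bigr)\Bigr).
\]
The normalized Gauss integral $\gamma(\tau)$ is $O(1)$, and for given $\omega$ and $r$ it depends only on the square class of $\tau$.

Restrict $D=\varpi^{2j}\alpha^2$ to a disc $D_0+\fq^C$, and choose a branch $\tau=\tau_0(D/D_0)^{1/4}$. The phase becomes
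\[
8\beta\tau_0(D/D_0)^{1/4}\bigl(1+\tfrac16\tau^2+\cdots\bigr),\qquad|\beta\tau_0|\asymp q^{N-r}.
\]
The fifth derivative of $\lambda^{1/2}$ at $1$ is nonzero, and $\tau\to0$ as $N\to\infty$. So for a suitable even $u=N-r+O(1)$, the phase equals $\varpi^{-u}\sigma(D)$ with $\sigma$ as in \eqref{eq:admissible}. Since $P$ is even, $R_r(\omega)$ is a sum of $O(1)$ terms $O(q^{(N-5r)/2})\cD_j(b)$ with $b$ admissible.

In our range of $r$,
\[
\frac{j-u/2}u=\frac{N-3r}{2(N-r)}+o(1)>0.249 .
\]
Proposition \ref{prop:vdc} gives $R_r(\omega)\ll q^{(N-5r)/2-(N-r)/280}$. These bounds decrease geometrically in $r$. At $r=0.199N$ the exponent is $(0.0025-0.801/280)N<-N/3000$. \qed

\subsection{Proof of Theorem \ref{thm:single}}
By \eqref{eq:Rbound}, the terms with $r>N/2$ contribute $O(Q^{-3/4})$ to each $V_\omega$. Let $r\leq N/2$. Apply Bessel's inequality to \eqref{eq:Rr}, and substitute $s=(z+1)/(z-1)$. On the support of $W$ we have $|s|\asymp q^r$. Hence
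\[
\sum_\omega|R_r(\omega)|^2\ll q^{-r}\max_{|s|\asymp q^r}\E_{y\in\fo^\times}|\mathcal P_r(sy)|^2 .
\]
Expand $y\mapsto\psi(2\alpha sy)$ in characters of $\fo^\times$. Only characters of one conductor $\asymp q^{N-r}$ occur, with Gauss sum coefficients of size $\asymp q^{-(N-r)/2}$. As $P$ is even, only even characters survive the sum over $\alpha$. Each of these has the form $y\mapsto\chi(y^2)$, with $\chi$ of conductor exponent $u'=N-r+O(1)$. By Parseval and Proposition \ref{prop:ms},
\[
\sum_\omega|R_r(\omega)|^2\ll q^{-r}q^{-(N-r)}q^{2j}\sum_\chi|\cD_j(\chi)|^2\ll q^{-r}q^{(71/96+\eps)(N-r)} .
\]
Sum over $r$ using Minkowski's inequality, and divide by $|\cX_N|\asymp Q$. \qed

\subsection{Proof of Theorem \ref{thm:blocks}(iii)}
Put $r=M-e$. By \eqref{eq:block} and \eqref{eq:Rbound},
\[
V_\Omega-V=\sum_{r\leq r'\leq3N/4}R_{r'}(\omega)+O(Q^{-10}).
\]
Use \eqref{eq:Rr} to define the sum on the right for every character $\omega$ of $\fo^\times$. It vanishes if $\omega$ has conductor exponent $N'\neq N$. Indeed, multiply $z$ by an element of $1+\fq^{\max(N,N')-e-1}$. Each of the two oscillating factors in \eqref{eq:kernel} then changes by a character of this group, and exactly one of these two characters is nontrivial. Every character of $1+\fq^r$ is the restriction of some $\omega^{-2}$. So Parseval's formula on $1+\fq^r$ gives
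\[
\E_\Omega|V_\Omega-V|^2+Q^{-10}\gg Q^{-1}q^{-r}\,\E_{|s|=|2|q^r}|\mathcal P_r(s)|^2 .
\]

Let $\eps'>0$ be small in terms of $\eps$. By \eqref{eq:crude}, at negligible cost we may keep in $\mathcal P_r$ only those $\alpha$ for which all real embeddings of $\alpha^2$ have size at most $Q^{\eps'}$. As $\alpha^2$ has bounded denominators away from $\fq$, there are $\ll q^{2j}Q^{O(\eps')}$ of them.

The functions $\psi(2\alpha s)$ and $\psi(2\alpha's)$ are orthogonal on $|s|=|2|q^r$ unless $|\alpha-\alpha'|\ll q^{-r}$. In that case $|\alpha^2-\alpha'^2|\ll q^{N-3M}\leq Q^{-3\eps}$. The product formula then forces $\alpha^2=\alpha'^2$, and so $\alpha=\alpha'$. Thus, up to a negligible error, the mean square of $\mathcal P_r$ is the sum of $|P(\alpha)|^2$ over the $\alpha$ that we kept.

If $C_0$ is large, then so is $j$, and Lemma \ref{lem:mean} gives $|\sum_{|\alpha|=q^j}P(\alpha)|\gg q^j$. By Cauchy--Schwarz, $\sum|P(\alpha)|^2\gg Q^{-O(\eps')}$, as required. \qed

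\end{document}
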